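\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{shapes.geometric}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PC}{\textup{\textsc{Pure-Circuit}}}
\newcommand{\EOL}{\textup{\textsc{End-of-Line}}}

\title{The Complexity of the Core in Fractional Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-sided market with cardinal preferences and fractional matchings, a group of agents may profit from sharing their time among themselves even though no pair can profit from leaving. The matchings that resist all such groups form the \emph{core}, which is known to be non-empty. We prove that finding a matching in the core is PPAD-complete. Hardness persists for a constant approximation factor, for coalitions of only four agents, and for bounded-degree markets in which each agent uses only two positive values. The numbers four and two are both best possible: the problem is solvable in polynomial time for coalitions of three agents, and also, for arbitrary coalitions, when each agent uses one positive value. We further show that a factor-two approximation of the core can always be found in polynomial time, and that testing membership in the core is coNP-complete.
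\end{abstract}

\section{Introduction}
\label{sec:intro}

The theorem of \citet{GS62} guarantees more than the absence of blocking pairs. If a group of agents could all improve by rematching among themselves, then any one of the new couples could improve on its own. A stable matching is therefore immune to deviations by groups of every size, and deferred acceptance finds a point of the \emph{core} of the market in polynomial time. With monetary transfers the core is again easy to compute, by linear programming \citep{SS71}.

Many markets lie between these two models. Money does not change hands, but agents can divide their time among several partners, or accept a lottery over partners, and they care about how much they like each one. \citet{CFKV21} studied such markets, with \emph{cardinal} preferences and \emph{fractional} matchings, and showed that fractional solutions can be far more efficient than integral ones. Their notion of stability allows only pairs to deviate. Once time can be shared, however, larger groups have options that pairs lack.

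\begin{example}
\label{ex:intro}
Arrange four agents in a cycle $m_1\to w_1\to m_2\to w_2\to m_1$. Each values its successor at $A>2$. Each also has a private partner outside the cycle, and an agent and its private partner value each other at $1$. All other values are $0$.

In a stable integral matching, an agent of the cycle must be matched to its successor or to its private partner, since otherwise it blocks with the latter. The first option would leave the successor with utility $0$. Hence all four agents are matched to their private partners and have utility $1$. If instead each of them spends half of its time with each of its two neighbors on the cycle, all four obtain $A/2$. So the only stable integral matching is rejected by a group whose members all gain an arbitrarily large factor.
\end{example}

The remedy is to ask for a fractional matching that no group can improve upon with a fractional matching of its own. \citet{CFKV21} propose this notion of the core as an open direction. A core matching always exists \citep{Scarf67,Man16}, but the known proofs are topological and do not give an efficient algorithm. This leaves the most basic computational question about the model:

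\begin{quote}
\emph{Is there an analogue of the Gale--Shapley algorithm for the core of a market with cardinal preferences and fractional matchings?}
\end{quote}

\subsection{Our results and roadmap}

The answer is negative unless every problem in PPAD can be solved in polynomial time. Our main result (Theorem~\ref{thm:main}) is that \emph{finding a core matching is PPAD-complete}. No objective is being optimized here: it is hard to find any point of the core. Hence the result applies to every rule that selects from the core, including rules based on prices. Hardness persists if a coalition may block only when all of its members gain a fixed constant factor, which excludes an approximation scheme. It also persists for strict preferences.

We locate the onset of hardness exactly in two parameters.
\begin{itemize}
\item \emph{Coalition size.} Coalitions of at most three agents are handled by deferred acceptance (Corollary~\ref{cor:three}). Coalitions of four make the problem PPAD-complete.
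\item \emph{Number of values.} If every agent uses at most one positive value, an integral core matching exists and can be found in polynomial time (Theorem~\ref{thm:binary}). Two positive values per agent make the problem PPAD-complete.
\end{itemize}
For general valuations, a half-integral matching that no coalition can improve by more than a factor of two can be found in polynomial time (Theorem~\ref{thm:ttc}). We also show that deciding whether a given matching is in the core is coNP-complete (Theorem~\ref{thm:verify}). In spite of this, computing an \emph{exact}, rational core matching reduces to the standard PPAD-complete problem \EOL{} (Theorem~\ref{thm:membership}).

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} gives the definitions and the three external results that we use. Section~\ref{sec:structure} concerns the structure of blocking coalitions. The algorithms and the reduction to \EOL{} are in Section~\ref{sec:algorithms}, and the hardness proof is in Section~\ref{sec:hardness}.

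\subsection{Related work}
\label{sec:related}

Pairwise stability and its approximate version were studied for cardinal preferences by \citet{ADN13} and \citet{PRVW13}. \citet{CFKV21} proved that social welfare is hard to approximate over stable fractional matchings, and \citet{CRS20} established NP-hardness of the optimization problem for strict preferences. In these papers the difficulty comes from the objective, as some stable matching is always easy to find.

The core that we study was shown to be non-empty by \citet{Man16}, who also gave a price-based solution that selects from it. Non-emptiness follows as well from the theorem of \citet{Scarf67} on balanced games. Our markets are a small subclass of the linear production games with non-transferable utility of \citet{MT25}. For that general class, those authors prove coNP-completeness of testing core membership and raise the question of PPAD-completeness. We are not aware of an earlier hardness result for finding a core point of a one-to-one, two-sided market.

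PPAD-hardness is known for stability problems with richer primitives. \citet{KPRST13} proved it for explicitly given balanced games and for the fractional stable hypergraph matchings of \citet{AF03}, and \citet{Csaji26} recently proved it for integral stable matchings in unimodular hypergraphs. Hardness of the core has been shown for data exchange with concave payoffs \citep{SKSC25} and, via the PCP-for-PPAD conjecture, for divisible public goods with non-separable concave utilities \citep{PV26}. In \emph{one-sided} cardinal matching markets, it is PPAD-hard to compute approximate Hylland--Zeckhauser equilibria \citep{CCPY22} or envy-free and Pareto-optimal lotteries \citep{TV24}. Our setting has no hyperedges, no non-linear utilities, and no budgets or envy constraints. The main task of our reduction is to make a four-cycle of a bipartite graph behave like a hyperedge.

Several of our tools come from earlier work. The reduction starts from the \PC{} problem of \citet{DFHM24}. It passes through networks whose nodes follow the best-response rule of the public goods game of \citet{BK07}; for the hardness of public goods games on directed networks see \citet{PP21}. The factor-two algorithm is the top trading cycles procedure \citep{SS74} with weights of one half, a device that \citet{BC22} used for lexicographic preferences. The reduction to \EOL{} combines the utility weights of \citet{Shapley69} with rounding by simultaneous Diophantine approximation, in the manner of \citet{FT87}.

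\section{Preliminaries}
\label{sec:prelim}

An instance is a tuple $\I=\langle M,W,U,V\rangle$ with $n$ men $M$, $n$ women $W$, and non-negative rational matrices $U$ and $V$. Man $m$ values woman $w$ at $U(m,w)$, and she values him at $V(m,w)$. To treat both sides at once, we write $a_i(j)$ for the value that agent $i$ assigns to agent $j$ of the other side. The \emph{degree} of $i$ is the number of agents $j$ with $a_i(j)>0$ or $a_j(i)>0$.

For a vector $x\in\R^{M\times W}$ we write $x(i,j)=x(j,i)$ for the weight of the pair $\{i,j\}$. The \emph{load} and the \emph{utility} of agent $i$ are
\[
\ell_i(x)=\sum_j x(i,j)\qquad\text{and}\qquad u_i(x)=\sum_j a_i(j)\,x(i,j).
\]
A \emph{fractional matching} is a vector $\mu\ge0$ under which every load is at most $1$. It is \emph{integral} if all its weights are $0$ or $1$. By the Birkhoff--von Neumann theorem, fractional matchings are the same as lotteries over integral ones. A \emph{coalition} is a non-empty set $S\subseteq M\cup W$, and a fractional matching is \emph{within} $S$ if every pair of positive weight is contained in $S$.

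\begin{definition}[Core]
Let $\eps\in[0,1)$. A coalition $S$ \emph{$\eps$-blocks} a fractional matching $\mu$ if there is a fractional matching $\nu$ within $S$ such that $u_i(\mu)<(1-\eps)\,u_i(\nu)$ for every $i\in S$. The \emph{$(s,\eps)$-core} consists of the fractional matchings that are not $\eps$-blocked by any coalition of at most $s$ agents. The \emph{$\eps$-core} is the $(\infty,\eps)$-core. For $\eps=0$ we simply say \emph{blocks} and \emph{core}.
\end{definition}

The stable and the $\eps$-stable matchings of \citet{CFKV21} are exactly the $(2,0)$-core and the $(2,\eps)$-core. Adding weight to a matching lowers no utility, so nothing changes if all loads are required to equal $1$.

\subsection{Search problems and PPAD}

The class PPAD is defined by reductions to the search problem \EOL{} \citep{Pap94}. A reduction maps instances to instances and maps every solution back, both in polynomial time. We call a problem \emph{PPAD-complete} if it reduces to \EOL{} and \EOL{} reduces to it. For finite $s$, membership in the $(s,\eps)$-core can be checked with one linear program per coalition, so finding such a matching is a total search problem with verifiable solutions. For $s=\infty$ we claim the two reductions, but not efficient verification.

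We use the following known results. The first is a special case of the fact that finding an almost fixed point of a polynomially computable and polynomially continuous map is in PPAD.

\begin{proposition}[\citealp{Pap94,EY10}]
\label{prop:brouwer}
Given a rational box $B\subset\R^d$, a map $\Phi:\R^d\to\R^d$ whose coordinates are quadratic polynomials with rational coefficients, and a rational $\theta>0$ in binary, the problem of finding a rational $z\in B$ with $\|\Pi_B(z+\Phi(z))-z\|_\infty\le\theta$ reduces to \EOL. Here $\Pi_B$ is the projection onto $B$.
\end{proposition}

\begin{proposition}[\citealp{LLL82}]
\label{prop:lll}
Given $x\in\mathbb{Q}^d$ and a rational $\theta\in(0,1)$, one can find in polynomial time an integer vector $P$ and an integer $D$ with $1\le D\le 2^{d^2}\theta^{-d}$ and $\|P-Dx\|_\infty\le\theta$.
\end{proposition}

An instance of \PC{} consists of variables and gates. Each gate involves three distinct variables, and each variable is an output of exactly one gate. A solution assigns $0$, $1$, or $\bot$ to every variable so that the following conditions hold.
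\begin{itemize}
\item A \textsc{nor} gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item A \textsc{purify} gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}

\begin{proposition}[\citealp{DFHM24}]
\label{prop:pc}
\PC{} is PPAD-complete, even if every variable is an input of at most one gate.
\end{proposition}

The restriction is obtained by passing a variable through a tree of \textsc{purify} gates and letting each reader use its own leaf.

\section{Structural properties}
\label{sec:structure}

Say that agent $i$ \emph{covets} agent $j$ under $\mu$ if $a_i(j)>u_i(\mu)$. A blocking pair is a pair of agents who covet each other. Larger coalitions need a longer cycle of this relation.

\begin{lemma}
\label{lem:cycle}
If $S$ blocks $\mu$, then $S$ contains a directed cycle in which each agent covets the next.
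\end{lemma}

\begin{proof}
Let $\nu$ be the deviation. For each $i\in S$ we have $u_i(\nu)>u_i(\mu)\ge0$, and $\ell_i(\nu)\le1$. Hence some $j\in S$ has $a_i(j)\ge u_i(\nu)>u_i(\mu)$. Every member of $S$ thus covets a member of $S$, and following these arcs leads to a cycle.
\end{proof}

\begin{corollary}
\label{cor:three}
The $(3,0)$-core is the set of stable fractional matchings. In particular, one of its members can be found in polynomial time.
\end{corollary}

\begin{proof}
A cycle alternates between men and women, so a cycle on at most three agents is a blocking pair. Deferred acceptance, with ties broken arbitrarily, returns a stable matching.
\end{proof}

The converse of Lemma~\ref{lem:cycle} fails, because the agents on a cycle may lack the time to satisfy one another. In fact, no efficiently checkable characterization of the core should be expected.

\begin{theorem}
\label{thm:verify}
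Deciding whether a given matching is in the core is coNP-complete, even if the matching is integral and stable.
\end{theorem}

\begin{proof}
Whether a given coalition blocks can be decided by linear programming, so the problem is in coNP. For hardness, take a \textsc{Set Cover} instance with $p\ge2$ elements and budget $t\ge1$. Create a man $r$, a woman $b_e$ and a man $c_e$ for each element $e$, and a woman $d_T$ for each set $T$. Give each of these agents a private partner, with value $1$ in both directions, and let $\mu$ match every agent to its private partner. The other positive values are
\[
a_r(b_e)=2,\qquad a_{b_e}(c_e)=\frac{2p-1}{2p-2},\qquad a_{c_e}(d_T)=8p\ \text{ for } e\in T,\qquad a_{d_T}(r)=2t+1 .
\]
Every utility under $\mu$ is $1$, and $\mu$ is stable.

Suppose that $S$ blocks through $\nu$. The private partners already have their maximum utility, so they are not in $S$. Every member of $S$ values some member of $S$ positively, which forces $r\in S$. Each $b_e\in S$ spends more than $\frac{2p-2}{2p-1}$ with $c_e$, and hence less than $\frac1{2p-1}$ with $r$. But $r$ must spend more than $\frac12>\frac{p-1}{2p-1}$ with these women. So $S$ contains every $b_e$, and therefore every $c_e$, and the sets $T$ with $d_T\in S$ form a cover. Each such $d_T$ takes more than $\frac1{2t+1}$ of the time of $r$, who has less than $\frac12$ left. Thus the cover has at most $t$ sets.

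Conversely, fix a cover with at most $t$ sets. Since $\frac12+\frac t{2t+1}<1$, there are $x\in(\frac1{2p},\frac1{2p-1})$ and $z>\frac1{2t+1}$ with $px+tz\le1$. For each $e$, put weight $x$ on $\{r,b_e\}$, weight $1-x$ on $\{b_e,c_e\}$, and weight $\frac1{4p}$ on $\{c_e,d_T\}$ for one set $T\ni e$ of the cover. For each $T$ in the cover, put weight $z$ on $\{r,d_T\}$. All loads are at most $1$, and every agent involved has utility greater than $1$. So $\mu$ is blocked.
\end{proof}

\section{Algorithmic results}
\label{sec:algorithms}

We start with agents who only distinguish the partners they like from those they do not. This includes binary valuations.

\begin{theorem}
\label{thm:binary}
If every agent uses at most one positive value, then an integral matching in the core exists and can be computed in polynomial time.
\end{theorem}

\begin{proof}
Say that $i$ \emph{likes} $j$ if $a_i(j)>0$. Start with $\mu$ empty and $(X,Y)=(M,W)$. While $X\neq\emptyset$, perform the following round.
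\begin{enumerate}
\item Compute a maximum matching $P$ among the pairs $(x,y)\in X\times Y$ in which $x$ likes $y$.
\item Let $X'\subseteq X$ consist of the agents of $X$ left unmatched by $P$ and those reachable from them by $P$-alternating paths. Let $Y'\subseteq Y$ consist of the agents liked by some member of $X'$.
\item Add to $\mu$ the pairs of $P$ that cover $X\setminus X'$. Replace $(X,Y)$ by $(Y',X')$, so that the two sides exchange roles.
\end{enumerate}
As $P$ has no augmenting path, it matches every agent of $Y'$ into $X'$. The pairs added to $\mu$ therefore avoid $X'\cup Y'$, and $\mu$ remains a matching. If $X'$ is non-empty then it contains an unmatched agent, so $|Y'|<|X'|\le|X|$. If $X'$ is empty, so is $Y'$. Hence there are at most $n$ rounds.

Suppose that the final matching is blocked, and let $C$ be a cycle given by Lemma~\ref{lem:cycle}. We show by induction that $C\subseteq X\cup Y$ at all times. This holds initially. In a round, the agents of $X\setminus X'$ receive their maximum utility and covet nobody, so $C\cap X\subseteq X'$. Each agent of $C\cap Y$ is liked by its predecessor on $C$, who lies in $X'$, so $C\cap Y\subseteq Y'$. At termination $X$ is empty, while $C$ meets both sides. This is a contradiction.
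\end{proof}

For general valuations, Example~\ref{ex:intro} shows that integral matchings give no finite approximation of the core. Half-integral matchings give a factor of two.

\begin{theorem}
\label{thm:ttc}
A matching in the $\frac12$-core with weights in $\{0,\frac12,1\}$ can be computed in polynomial time, using only the agents' rankings.
\end{theorem}

\begin{proof}
Let every remaining agent point to a favorite among the remaining agents of the other side, and choose a directed cycle. If it has two agents, give their pair weight $1$. Otherwise give each pair along it weight $\frac12$. Remove the agents of the cycle and repeat. The two sides always have equal size, so the process ends with everybody removed and a fractional matching $\mu$.

Let $\nu$ be a matching within a coalition $S$, and let $i$ be a member of $S$ removed in the earliest round. All of $S$ was present when $i$ chose its favorite $j$ in that round. Hence $u_i(\nu)\le a_i(j)\le 2u_i(\mu)$, and $S$ does not $\frac12$-block.
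\end{proof}

We now turn to the exact core in general markets.

\begin{theorem}
\label{thm:membership}
Every instance has a core matching with rational weights of polynomial length, and the problem of finding one reduces to \EOL.
\end{theorem}

After scaling, we may assume that all values are integers in $\{0,\dots,R\}$, where $R\ge1$. The proof first finds an almost feasible vector with a certificate that no coalition can gain much. It then rounds this vector in a way that repairs all coalitions at once.

\begin{lemma}
\label{lem:certificate}
Given a rational $\sigma\in(0,1)$ in binary, the following problem reduces to \EOL: find rational $x\in\R_{\ge0}^{M\times W}$ and numbers $\lambda_i\ge1$ and $q_i\ge0$ such that, for all agents $i$ and all pairs $(m,w)$,
\begin{equation}
\label{eq:cert}
\ell_i(x)\le1+\sigma,\qquad \lambda_mU(m,w)+\lambda_wV(m,w)\le q_m+q_w,\qquad q_i\le\lambda_i\bigl(u_i(x)+\sigma\bigr).
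\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=\sigma/(4n^2)$, $\Lambda=22nR/\sigma+1$, and $Q=2R\Lambda+2$. Let $B$ be the box given by $x_e\in[0,3]$, $q_i\in[0,Q]$, and $\lambda_i\in[1,\Lambda]$, where $e=(m,w)$ ranges over the pairs. Let $\Phi$ have the following coordinates for $x_e$, $q_i$, and $\lambda_i$, respectively:
\[
F_e=\lambda_mU(m,w)+\lambda_wV(m,w)-q_m-q_w,\qquad G_i=\ell_i(x)-1,\qquad H_i=q_i-\lambda_i\bigl(u_i(x)+\sigma/2\bigr).
\]
Let $L$, a number of polynomial length, bound the side lengths of $B$ and all $|\Phi_k|$ on $B$. Apply Proposition~\ref{prop:brouwer} with $\theta=\rho/(2L)$ to obtain $z=(x,q,\lambda)$, and let $z'=\Pi_B(z+\Phi(z))$. For each coordinate $k$ and each $t$ in the $k$-th side of $B$, the projection satisfies $(z_k+\Phi_k(z)-z'_k)(t-z'_k)\le0$. Therefore
\begin{equation}
\label{eq:vi}
\Phi_k(z)\,(t-z_k)\le (z'_k-z_k)(t-z'_k)+\Phi_k(z)(z'_k-z_k)\le\rho .
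\end{equation}
Taking $t=0$ gives $-x_eF_e\le\rho$ and $-q_iG_i\le\rho$. Taking $t=z_k+1$ gives $\Phi_k(z)\le\rho$ whenever $z_k$ is at least $1$ below its upper bound. We show that this is the case for all coordinates.

Suppose that $q_i>Q-1$. Then every pair $e$ containing $i$ has $F_e<-1$, and so $x_e\le\rho$. Thus $G_i\le n\rho-1\le-3/4$, which contradicts $-q_iG_i\le\rho$. Hence $q_i\le Q-1$ and $G_i\le\rho$ for all $i$. It follows that $x_e\le2$, $F_e\le\rho$, and $u_i(x)\le2R$.

For the coordinates $\lambda_i$ we use the identity
\[
\frac\sigma2\sum_i\lambda_i=-\sum_ex_eF_e-\sum_iq_iG_i-\sum_iH_i .
\]
If $\lambda_i\ge2$, then \eqref{eq:vi} with $t=\lambda_i-1$ gives $-H_i\le\rho$. If $\lambda_i<2$, then $-H_i\le2(2R+\frac12)\le5R$. The right-hand side is thus at most $(n^2+2n)\rho+10nR\le11nR$. Hence $\lambda_i\le\Lambda-1$ and $H_i\le\rho$ for all $i$.

Finally, increase every $q_i$ by $\rho$. Since $2\rho\le\sigma/2$ and $\lambda_i\ge1$, the three conditions in \eqref{eq:cert} follow from $G_i\le\rho$, $F_e\le\rho$, and $H_i\le\rho$.
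\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:membership}]
Set $d=n^2$, $C=nR\,(4nR)^{4n}$, $D_0=2^{d^2}(3C)^d$, and $\sigma=1/(3CD_0)$. These numbers have polynomial length. Obtain $(x,\lambda,q)$ from Lemma~\ref{lem:certificate}. Apply Proposition~\ref{prop:lll} to $x$ with $\theta=1/(3C)$, and output $\mu=P/D$.

Call an inequality $c\cdot z\ge b$ \emph{good} if $c$ and $b$ are integral, $\|c\|_1\le C$, and $c\cdot x\ge b-C\sigma$. Then $\mu$ satisfies every good inequality exactly, because the integer $c\cdot P-Db$ obeys
\[
c\cdot P-Db=D(c\cdot x-b)+c\cdot(P-Dx)\ge-D_0C\sigma-C\theta=-\tfrac23 .
\]
The non-negativity and load constraints are good, so $\mu$ is a fractional matching.

Fix a coalition $S$. Consider the polyhedron of non-negative vectors $(\bar\lambda_i,\bar q_i)_{i\in S}$ with
\[
\sum_{i\in S}\bar\lambda_i=1,\qquad \bar\lambda_mU(m,w)+\bar\lambda_wV(m,w)\le\bar q_m+\bar q_w\quad\text{for all } m\in M\cap S,\ w\in W\cap S .
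\]
The linear function $\sum_{i\in S}(\bar q_i-\bar\lambda_iu_i(x))$ is bounded below on it. By \eqref{eq:cert}, the restriction of $(\lambda,q)$ to $S$, divided by $\sum_{i\in S}\lambda_i$, is a point of the polyhedron with value at most $\sigma$. Hence some vertex has value at most $\sigma$. By Cramer's rule this vertex is $(\lambda',q')/\Delta$ with $\lambda',q'$ integral and $1\le\Delta\le(4nR)^{4n}$. The inequality $\sum_{i\in S}\lambda'_iu_i(z)\ge\sum_{i\in S}q'_i$ has coefficients of total size at most $\Delta nR\le C$, and $x$ violates it by at most $\Delta\sigma$. So it is good. For every fractional matching $\nu$ within $S$ we conclude that
\[
\sum_{i\in S}\lambda'_iu_i(\nu)\le\sum_{(m,w)}\nu(m,w)\,(q'_m+q'_w)\le\sum_{i\in S}q'_i\le\sum_{i\in S}\lambda'_iu_i(\mu),
\]
where the second sum is over the pairs in $S$. As $\lambda'$ is non-negative and non-zero, some member of $S$ does not gain. Thus $\mu$ is in the core.
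\end{proof}

\section{Hardness of approximation}
\label{sec:hardness}

We now state the main result.

\begin{theorem}
\label{thm:main}
There is a constant $\eps_0>0$ such that, for every $\eps\in[0,\eps_0]$ and every $s\in\{4,5,\dots\}\cup\{\infty\}$, finding a matching in the $(s,\eps)$-core is PPAD-complete. In particular, finding a core matching is PPAD-complete. Hardness holds under either of the following restrictions:
\begin{enumerate}
\item[(i)] degrees are bounded by a constant, all values come from a fixed set of six numbers, and every agent uses at most two positive values;
\item[(ii)] every agent has positive and pairwise distinct values for all agents of the other side.
\end{enumerate}
\end{theorem}

The core is contained in every $(s,\eps)$-core, so Theorem~\ref{thm:membership} supplies one direction. For the other, we use the weights of a matching to carry numbers. An agent who gives its leftover time to a slightly less valued partner turns a number $x$ into $1-x$. What we need in addition is a way to \emph{copy} a number, and four-cycles provide it. If three agents of a cycle insist on being repaid for the time they give away, then the four pairs of the cycle must have almost equal weights, and the time that one agent devotes to the cycle is reproduced at the other three.

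The obstacle is that a cycle can be prevented from blocking while it is nearly idle: a small imbalance in its weights is enough to bribe one of its members. We therefore run many parallel cycles through one agent. Bribing a member of each of them would take more time than that agent has.

We describe the construction in Section~\ref{sec:reduction}, analyze the gadget in Section~\ref{sec:gadgets}, and finish the proof in Section~\ref{sec:proof}.

\subsection{The reduction}
\label{sec:reduction}

We pass through an intermediate problem that reflects the two sides of the market. Let $\eta=1/40$.

\begin{definition}[Network]
A \emph{network} is a directed multigraph without loops whose nodes are colored $M$ or $W$. Every node has at most two incoming arcs, at most two outgoing arcs to nodes of the other color, and at most one outgoing arc to a node of its own color. A \emph{solution} assigns a number $y_w\in[0,1]$ to every node $w$ so that
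\begin{equation}
\label{eq:network}
\Bigl|\,y_w-\max\Bigl\{0,\;1-\sum_{(v,w)}y_v\Bigr\}\Bigr|\le\eta ,
\end{equation}
where the sum is over the arcs entering $w$, counted with multiplicity.
\end{definition}

\begin{lemma}
\label{lem:network}
Finding a solution of a network is PPAD-hard.
\end{lemma}

\begin{proof}
Take a \PC{} instance as in Proposition~\ref{prop:pc}, and create a node of color $M$ for each variable. We read $y\le\frac8{40}$ as $0$, $y\ge\frac{32}{40}$ as $1$, and anything else as $\bot$.

A \emph{booster} from $p$ to $q$, both of color $M$, consists of a new node $c$ of color $W$, two arcs from $p$ to $c$, and two arcs from $c$ to $q$. No other arc enters $c$ or $q$. By \eqref{eq:network},
\[
y_p\ge\tfrac{19}{40}\ \Rightarrow\ y_c\le\tfrac3{40}\ \Rightarrow\ y_q\ge\tfrac{33}{40},
\qquad\qquad
y_p\le\tfrac9{40}\ \Rightarrow\ y_c\ge\tfrac{21}{40}\ \Rightarrow\ y_q\le\tfrac1{40}.
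\]

For a \textsc{nor} gate with inputs $t,v$ and output $w$, add a node $p$ of color $M$, arcs $(t,p)$ and $(v,p)$, and a booster from $p$ to $w$. If both inputs are $0$, then $y_p\ge\frac{23}{40}$ and the output is $1$. If some input is $1$, then $y_p\le\frac9{40}$ and the output is $0$.

For a \textsc{purify} gate with input $t$ and outputs $v,w$, add a booster from $t$ to $v$. Also add nodes $p,q$ of color $M$, an arc $(t,p)$, a booster from $p$ to $q$, and an arc $(q,w)$. The output $v$ is $1$ if $y_t\ge\frac12$, and it is $0$ if $y_t\le\frac8{40}$. For the output $w$ we have
\begin{align*}
y_t\le\tfrac12&\ \Rightarrow\ y_p\ge\tfrac{19}{40}\ \Rightarrow\ y_q\ge\tfrac{33}{40}\ \Rightarrow\ y_w\le\tfrac8{40},\\
y_t\ge\tfrac{32}{40}&\ \Rightarrow\ y_p\le\tfrac9{40}\ \Rightarrow\ y_q\le\tfrac1{40}\ \Rightarrow\ y_w\ge\tfrac{38}{40}.
\end{align*}
So one of the outputs is always in $\{0,1\}$, and both copy an input in $\{0,1\}$.

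Each variable is produced by one gate and read by at most one gate, so the degree conditions of a network hold.
\end{proof}

Given a network, we now build an instance $\I$. The constants are
\[
\kappa=10^{-3},\qquad K=3000,\qquad \beta=10^{-7},\qquad \delta=10^{-16}.
\]
Every node $v$ has three \emph{ports}. Assign its outgoing arcs to distinct ports, using ports $1$ and $3$ for arcs to the other color and port $2$ for an arc to its own color.

The \emph{gadget} of $v$ (Figure~\ref{fig:gadget}) contains a \emph{hub} $h_v$ and, for each $j\in\{1,2,3\}$ and $k\in\{1,\dots,K\}$, a \emph{link} $g^j_k$ and a \emph{relay} $r^j_k$. We write $g^0_k=g^4_k=h_v$. The hub, the links $g^2_k$, and the relays $r^1_k,r^3_k$ belong to the side given by the color of $v$. The other agents of the gadget belong to the opposite side. The positive values are as follows.
\begin{itemize}
\item The hub values each link $g^1_k$ at $2$.
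\item The link $g^j_k$ values its successor $g^{j+1}_k$ at $2+\kappa$ and its relay $r^j_k$ at $1$.
\item The relay $r^j_k$ values its link $g^j_k$ at $1+\beta$.
\item If port $j$ carries an arc $(v,w)$, then each relay $r^j_k$ values the hub $h_w$ at $1$, and $h_w$ values each of these relays at $1+5\kappa$.
\end{itemize}
All other values are $0$. The assignment of ports ensures that each of these pairs consists of a man and a woman. We equalize the two sides by adding agents of degree zero. The instance $\I$ satisfies restriction~(i), with degrees at most $4K$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[man/.style={circle,draw,inner sep=2pt},
 woman/.style={diamond,draw,inner sep=1pt},
 val/.style={fill=white,inner sep=1pt,font=\scriptsize}]
\node[woman] (in) at (-3.4,0) {$r$};
\node[man] (h) at (0,0) {$h_v$};
\node[woman] (g1) at (2.5,2.1) {$g^1_k$};
\node[man] (g2) at (5,0) {$g^2_k$};
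\node[woman] (g3) at (2.5,-2.1) {$g^3_k$};
\node[man] (r1) at (8.1,2.1) {$r^1_k$};
\node[woman] (r2) at (8.1,0) {$r^2_k$};
\node[man] (r3) at (8.1,-2.1) {$r^3_k$};
\node[woman] (t1) at (11.4,2.1) {$h$};
\node[man] (t2) at (11.4,0) {$h'$};
\node[woman] (t3) at (11.4,-2.1) {$h''$};
\draw (in) -- node[val,pos=.15]{$1$} node[val,pos=.72]{$1+5\kappa$} (h);
\draw[thick] (h) -- node[val,pos=.2]{$2$} node[val,pos=.8]{$0$} (g1);
\draw[thick] (g1) -- node[val,pos=.25]{$2+\kappa$} node[val,pos=.8]{$0$} (g2);
\draw[thick] (g2) -- node[val,pos=.25]{$2+\kappa$} node[val,pos=.8]{$0$} (g3);
\draw[thick] (g3) -- node[val,pos=.25]{$2+\kappa$} node[val,pos=.8]{$0$} (h);
\draw (g1) -- node[val,pos=.1]{$1$} node[val,pos=.86]{$1+\beta$} (r1);
\draw (g2) -- node[val,pos=.15]{$1$} node[val,pos=.72]{$1+\beta$} (r2);
\draw (g3) -- node[val,pos=.1]{$1$} node[val,pos=.86]{$1+\beta$} (r3);
\draw (r1) -- node[val,pos=.15]{$1$} node[val,pos=.72]{$1+5\kappa$} (t1);
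\draw (r2) -- node[val,pos=.15]{$1$} node[val,pos=.72]{$1+5\kappa$} (t2);
\draw (r3) -- node[val,pos=.15]{$1$} node[val,pos=.72]{$1+5\kappa$} (t3);
\end{tikzpicture}
\caption{One of the $K$ cycles in the gadget of a node $v$ of color $M$. Men are circles and women are diamonds, and each number is the value of the pair to the nearer agent. The relay $r$ belongs to an arc entering $v$. The hubs $h,h',h''$ are the heads of the arcs leaving $v$.}
\label{fig:gadget}
\end{figure}

\subsection{Gadget properties}
\label{sec:gadgets}

Throughout this subsection, $\mu$ is a fractional matching of $\I$ with the following property:
\begin{equation}
\label{eq:calm}
\text{no coalition of at most four agents can raise the utility of each member by more than $\delta$.}\tag{$*$}
\end{equation}
We write $u(i)$ for $u_i(\mu)$. Applied to a pair, \eqref{eq:calm} says that $u(i)\ge a_i(j)-\delta$ or $u(j)\ge a_j(i)-\delta$. Put $\zeta=\delta/\beta=10^{-9}$ and $\xi=K\zeta=3\cdot10^{-6}$.

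For an arc $e=(v,w)$, let $F_e$ be the total weight between $h_w$ and the $K$ relays of the port that carries $e$. We decode $\mu$ by
\begin{equation}
\label{eq:decode}
y_w=1-\sum_{e\text{ entering }w}F_e\ \in[0,1].
\end{equation}
Now fix a node $v$ and abbreviate $y=y_v$. In its gadget, let
\[
z^j_k=\mu(g^j_k,g^{j+1}_k),\qquad Z_j=\sum_{k=1}^Kz^j_k\quad(0\le j\le3),\qquad o^j_k=\mu(g^j_k,r^j_k)\quad(1\le j\le 3).
\]
The load constraint and the utility of the hub are
\begin{equation}
\label{eq:hub}
Z_0+Z_3\le y,\qquad u(h_v)=2Z_0+(1+5\kappa)(1-y).
\end{equation}
A link has load at most $1$, so $o^j_k\le1-z^{j-1}_k-z^j_k$ and
\begin{equation}
\label{eq:link}
u(g^j_k)=(2+\kappa)z^j_k+o^j_k\le1+(1+\kappa)z^j_k-z^{j-1}_k .
\end{equation}

The first two claims show that the relays act as outside options for the links, so that the weight cannot drop much along the cycles.

\begin{claim}
\label{cl:link}
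Every link has utility at least $1-\zeta$.
\end{claim}

\begin{proof}
Apply \eqref{eq:calm} to a link and its relay, and let $o$ be the weight of this pair. Either the link has utility at least $1-\delta\ge1-\zeta$, or the relay has utility at least $1+\beta-\delta$. The utility of the relay is at most $(1+\beta)o+(1-o)=1+\beta o$. In the second case, therefore, $o\ge1-\zeta$, and the link has utility at least $o$.
\end{proof}

\begin{claim}
\label{cl:chain}
Let $\tau=1.01(\kappa y+\xi)$, so that $\tau\le1.02\kappa$. For $j\in\{1,2,3\}$ we have $Z_j\le1.02$ and $Z_{j-1}\le Z_j+\tau$.
\end{claim}

\begin{proof}
Summing \eqref{eq:link} over $k$ and using Claim~\ref{cl:link} gives $Z_{j-1}\le(1+\kappa)Z_j+\xi$. Starting from $Z_3\le y$, we get
\[
Z_j\le(1+\kappa)^2y+(2+\kappa)\xi\le1.01y+3\xi\le1.02\qquad\text{for } j\in\{1,2,3\}.
\]
Hence $Z_{j-1}-Z_j\le\kappa Z_j+\xi\le1.01\kappa y+(1+3\kappa)\xi\le\tau$.
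\end{proof}

The next claim is the only place where a coalition of more than two agents is used.

\begin{claim}
\label{cl:hub}
The hub has utility at least $1-\delta$.
\end{claim}

\begin{proof}
Suppose not. For each $k$, the agents $h_v,g^1_k,g^2_k,g^3_k$ could put weight $\frac12$ on each pair of their cycle. This would give $1$ to the hub and $1+\kappa/2$ to each of the three links. By \eqref{eq:calm}, one of these links has utility at least $1+\kappa/2-\delta$ under $\mu$. The other two have at least $1-\zeta$. Thus
\[
\sum_{j,k}\bigl(u(g^j_k)-1\bigr)\ge K\bigl(\kappa/2-\delta-2\zeta\bigr)>1.4 .
\]
On the other hand, by \eqref{eq:link} and Claim~\ref{cl:chain}, the same sum is at most
\[
Z_3-Z_0+\kappa(Z_1+Z_2+Z_3)\le1+3.06\kappa<1.4 ,
\]
a contradiction.
\end{proof}

It follows that the cycles fill the time that the hub has left, in nearly equal parts.

\begin{claim}
\label{cl:copy}
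For every $j\in\{0,1,2,3\}$ we have $|2Z_j-y|\le11.2\kappa$.
\end{claim}

\begin{proof}
Claim~\ref{cl:hub} and \eqref{eq:hub} give $2Z_0\ge y-5\kappa-\delta$, and then $2Z_3\le2y-2Z_0\le y+5\kappa+\delta$. By Claim~\ref{cl:chain}, $Z_0-3\tau\le Z_j\le Z_3+3\tau$. Hence $|2Z_j-y|\le5\kappa+\delta+6\tau\le11.2\kappa$.
\end{proof}

The cycles are nevertheless worth less to the hub than its incoming relays are. So the hub still wants those relays unless they already take almost all of its time.

\begin{claim}
\label{cl:hungry}
If $y>\eta$, then $u(h_v)<1+5\kappa-\delta$.
\end{claim}

\begin{proof}
Suppose that $u(h_v)\ge1+5\kappa-\delta$. By \eqref{eq:hub} and Claim~\ref{cl:chain},
\[
(1+5\kappa)y-\delta\le2Z_0\le Z_0+Z_3+3\tau\le y+3.03\kappa y+3.03\xi .
\]
Thus $1.97\kappa y\le3.03\xi+\delta$, which gives $y<0.005<\eta$.
\end{proof}

The last claim shows that every port transmits the number $y$.

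\begin{claim}
\label{cl:arc}
For every arc $e=(v,w)$ we have $F_e\le y_v+\eta/2$. If $y_w>\eta$, then also $F_e\ge y_v-\eta/2$.
\end{claim}

\begin{proof}
Let $j$ be the port of $e$, and let $f_k=\mu(r^j_k,h_w)$, so that $F_e=\sum_kf_k$. Note that $\eta/2=12.5\kappa$. The load constraint of the relay, Claim~\ref{cl:link}, and \eqref{eq:link} give $f_k\le1-o^j_k\le(2+\kappa)z^j_k+\zeta$. By Claims~\ref{cl:chain} and~\ref{cl:copy},
\[
F_e\le2Z_j+\kappa Z_j+\xi\le y_v+11.2\kappa+1.02\kappa+\xi\le y_v+\eta/2 .
\]

Now let $y_w>\eta$. Claim~\ref{cl:hungry}, applied to $w$, gives $u(h_w)<1+5\kappa-\delta$. By \eqref{eq:calm} for the pair $\{r^j_k,h_w\}$, the relay has utility $(1+\beta)o^j_k+f_k\ge1-\delta$. Hence
\[
f_k\ge1-o^j_k-\beta-\delta\ge z^{j-1}_k+z^j_k-\beta-\delta .
\]
Summing over $k$ and using Claim~\ref{cl:copy},
\[
F_e\ge Z_{j-1}+Z_j-K(\beta+\delta)\ge y_v-11.2\kappa-0.31\kappa\ge y_v-\eta/2 .\qedhere
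\]
\end{proof}

\subsection{Proof of inapproximability}
\label{sec:proof}

\begin{lemma}
\label{lem:decode}
If $\mu$ satisfies \eqref{eq:calm}, then the numbers defined by \eqref{eq:decode} form a solution of the network.
\end{lemma}

\begin{proof}
Fix a node $w$ and let $T=\sum_{(v,w)}y_v$. At most two arcs enter $w$, so the first part of Claim~\ref{cl:arc} gives $y_w\ge1-T-\eta$. Since also $y_w\ge0$, we have $y_w\ge\max\{0,1-T\}-\eta$. In the other direction, either $y_w\le\eta$, or the second part of Claim~\ref{cl:arc} gives $y_w\le1-T+\eta$. In both cases $y_w\le\max\{0,1-T\}+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove hardness. Let $\eps_0=\delta/10=10^{-17}$. Every $(s,\eps)$-core in the statement is contained in the $(4,\eps_0)$-core, so it suffices to treat the latter.

Let $\I'$ be any instance obtained from $\I$ by increasing each value by an amount in $[0,\delta/2]$, and let $u'$ denote its utilities. We may take $\I'=\I$ to meet restriction~(i). We may also choose the increments, with polynomially many bits, to meet restriction~(ii). All values of $\I'$ are at most $3$.

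Let $\mu$ be in the $(4,\eps_0)$-core of $\I'$. Suppose that some coalition $S$ of at most four agents has a matching $\nu$ within $S$ such that $u_i(\nu)>u_i(\mu)+\delta$ for all $i\in S$. Then, for all $i\in S$,
\[
u'_i(\mu)\le u_i(\mu)+\delta/2<u'_i(\nu)-\delta/2\le(1-\eps_0)\,u'_i(\nu),
\]
so $S$ would $\eps_0$-block $\mu$ in $\I'$. Hence $\mu$ satisfies \eqref{eq:calm} in $\I$. By Lemma~\ref{lem:decode}, it yields a solution of the network. The construction and the decoding take polynomial time, and Lemma~\ref{lem:network} completes the proof.
\end{proof}

\section{Concluding Remarks}

When agents can share their time, a matching that no group can improve upon still exists, but finding one is as hard as finding a Nash equilibrium. The difficulty appears with the smallest coalitions and the simplest valuations that the algorithms above do not cover.

We have not determined the threshold of approximability. The constant $\eps_0$ in our proof is very small and has not been optimized, while the best algorithm we know achieves $\eps=\frac12$. Can any $\eps<\frac12$ be reached in polynomial time? In our hard instances, the ratio between an agent's two positive values depends on the agent, and it is open whether a single common set $\{0,1,\alpha\}$ suffices. Finally, the matching of Theorem~\ref{thm:ttc} is only approximately stable against pairs. It would be interesting to know whether exact pairwise stability can be combined efficiently with a constant-factor guarantee against larger coalitions.

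\end{document}
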